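# Correlation Does Not Worsen the Worst Case in Bilateral Trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine the share of first-best welfare that can be guaranteed in bilateral trade when the traders' private information is arbitrarily correlated. On every finite type space with private values, some Bayesian incentive compatible, interim individually rational mechanism with no expected deficit attains a fraction $\rho^*=0.88825\ldots$ of the first best. No larger fraction can be guaranteed. The same constant was recently shown to be sharp for independent values, while the best published guarantee under correlation was $1-1/e\approx0.632$.

## 1. Introduction

This paper asks how much welfare a buyer and a seller must give up because each privately knows what a good is worth to them. Myerson and Satterthwaite (1983) show that, without a subsidy, some loss is typically unavoidable. Liu, Qin and Wang (2026) find the worst-case loss when values are independent: the second best always attains about $88.8\%$ of first-best welfare, and sometimes no more. But a trader who learns about her own value usually learns something about her counterpart's as well. I study what can be guaranteed with no restriction on this dependence.

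Correlation has two opposing effects. It can help the designer, who may use one trader's report to test the other's. It can also hurt, since a trader who knows more about her counterpart can choose her lies more profitably. When beliefs vary enough with types, the first effect dominates and the first best is attainable. A worst-case guarantee must also cover the priors in between, where traders are informed about each other but some lies cannot be detected. Dobzinski and Shaulker (2024) show that letting the buyer make an offer secures $1-1/e$ of first-best welfare under any joint distribution. To my knowledge, the literature therefore places the worst-case second-best ratio between $0.632$ and $0.8883$.

I show that the upper end is the answer. Independent, truncated Pareto values are the worst case among all finite type spaces, including those where types carry additional signals about the other trader.

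The argument for independent values does not extend directly. There, the virtual surplus is a buyer's score minus a seller's score, and the problem splits along the level sets of the two scores. Under correlation, each trader's information rent depends on both types. My strategy is to combine two allocation rules. The first works under any correlation, but may ask for trade with probability above one. I cut it back just enough to make it feasible. The second uses the remaining probability to recover what was cut. It depends only on a pair of artificial quantiles that are independent by construction, so the level-set argument applies to it. The main work is to show that the cutback costs nothing in the worst case.

### 1.1. Related Literature

The closest paper is Liu, Qin and Wang (2026). The constant, the reduction to power-law distributions, and the decomposition by a common threshold are theirs. For gains from trade with independent values, Liu, Qin, Ren and Wang (2026) show that the sharp ratio is $1/2$.

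My first allocation rule adapts ideas from two extensions of the latter result. Bei, Li, Wu and Zhou (2026) use a Beta contraction of the efficient trading region. Bergemann, Cai, Wang, Wu and Xu (2026) turn dual multipliers into Markov generators and run them on coupled clocks. Both work with independent types. Reading multipliers as Markov chains goes back to Myerson (1997), and Brooks and Du (working paper) use such chains to obtain independent signals from a general information structure. The new ingredients here are the cutback in Lemma 4 and the combination of the two rules.

Crémer and McLean (1988), McAfee and Reny (1992), and Kosenok and Severinov (2008) give conditions on beliefs under which correlation removes information rents. I impose no such conditions. Dobzinski and Shaulker (2024) prove the welfare guarantee quoted above and ask about the power of randomized Bayesian mechanisms. I settle this question under interim participation and an expected budget constraint. Their own model imposes both constraints ex post, and I do not close the gap for that version.

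## 2. Model

A seller owns one indivisible good. The buyer's type $i$ and the seller's type $j$ lie in finite sets and are drawn from an arbitrary common prior $P$. The buyer's value is $v=v(i)\ge0$ and the seller's is $c=c(j)\ge0$. Distinct types may share a value while holding different beliefs.

A mechanism specifies a probability of trade $x(i,j)\in[0,1]$, a payment $p_B(i,j)\in\mathbb R$ by the buyer, and a payment $p_S(i,j)\in\mathbb R$ to the seller. I write $\varnothing$ for the decision to walk away, and set all three functions to zero when either trader does so. A mechanism is *feasible* if $\mathbb E[p_B-p_S]\ge0$ and

$$
\begin{aligned}
\sum_jP(i,j)\big[v(i)x(i,j)-p_B(i,j)\big]&\ge\sum_jP(i,j)\big[v(i)x(i',j)-p_B(i',j)\big],\\
\sum_iP(i,j)\big[p_S(i,j)-c(j)x(i,j)\big]&\ge\sum_iP(i,j)\big[p_S(i,j')-c(j)x(i,j')\big],
\end{aligned}
$$

for all types and all alternative reports $i',j'$, including $\varnothing$. These are the Bayesian incentive and interim participation constraints.

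Let $\mathrm{FB}=\mathbb E[(v-c)_+]$, and let $\mathrm{SB}$ be the largest value of $\mathbb E[(v-c)x]$ over feasible mechanisms. First-best welfare is $\mathbb E[c]+\mathrm{FB}=\mathbb E[\max\{v,c\}]$. Second-best welfare is $\mathbb E[c]+\mathrm{SB}$.

### 2.1. Discussion

The benchmark is a family of independent priors. Given $\alpha\in(0,1)$, I write throughout

$$\beta=1-\alpha,\qquad m=1/\alpha,\qquad\gamma=\beta/\alpha=m-1.$$

For $a,b\in(0,1]$, let $v$ and $c$ be independent on $[0,1]$, with

$$\mathbb P[v>z]=\min\{1,az^{-\alpha}\},\qquad\mathbb P[c<z]=\min\{1,b(1-z)^{-\alpha}\},\qquad0<z<1.\tag{1}$$

The first-best gains from trade and the seller's mean value are, respectively,

$$\Phi_\alpha(a,b)=\int_0^1\min\{1,az^{-\alpha}\}\min\{1,b(1-z)^{-\alpha}\}\,dz,\qquad M_\alpha(b)=\frac1\beta\int_b^1(1-r^\gamma)\,dr.$$

If information rents receive weight $\alpha$, the only trade with positive virtual surplus is between $v=1$ and $c=0$. This event has probability $ab$, and as Lemma 5 confirms, feasible gains from trade are at most $ab/\beta$.

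## 3. Main Result and Proof Idea

**Definition.** The *Pareto ratio* is

$$\rho^*=\inf_{\alpha\in(0,1),\ a,b\in(0,1]}\ \frac{M_\alpha(b)+ab/\beta}{M_\alpha(b)+\Phi_\alpha(a,b)}.$$

**Theorem.** *For every finite type space and every prior,*

$$\mathbb E[c]+\mathrm{SB}\ \ge\ \rho^*\,\mathbb E[\max\{v,c\}].$$

*No larger constant has this property, even for independent priors.*

The theorem identifies $\rho^*$ with the worst-case ratio over finite independent priors. By the usual rounding argument (see Liu, Qin, Ren and Wang, 2026, Section 3), this is also the worst case over all independent priors. Liu, Qin and Wang (2026) evaluate that constant as approximately $0.8882516903$. The proof does not use these digits. It needs only $\rho^*<8/9$, which I verify in Section 6.

### 3.1. Proving the Guarantee

Write $\rho=\rho^*$ and $\delta=1-\rho$. The goal is to show $\mathrm{SB}\ge\rho\,\mathrm{FB}-\delta\,\mathbb E[c]$.

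**Step One: Turn the Multipliers into Markov Chains.** A *buyer generator* acts on functions $h$ of the type profile by

$$(Gh)(i,j)=\sum_{i'}g(i,i')\big[h(i',j)-h(i,j)\big],\qquad g\ge0.$$

The sum includes $i'=\varnothing$, where $h$ is taken to be zero. Thus $G$ generates a continuous-time chain on buyer types that exits on reaching $\varnothing$. A *seller generator* $H$ acts in the same way on $j$. The operator $G$ commutes with $H$ and with multiplication by functions of $j$, and symmetrically for $H$.

**Lemma 1.** *For every $\kappa>0$, there are $\lambda>0$ and generators $G,H$ such that*

$$\mathbb E[Gh]=\mathbb E[Hh]=-\mathbb E[h]\quad\text{for all }h,\tag{2}$$

*and, for every $x$ with values in $[0,1]$,*

$$\mathrm{SB}+\kappa\,\mathrm{FB}\ \ge\ \Lambda(x):=\mathbb E\big[v\,(1-\lambda G)x-c\,(1-\lambda H)x\big].$$

It therefore suffices to prove the following.

**Claim.** *If $\lambda>0$ and (2) holds, some $x$ with values in $[0,1]$ has $\Lambda(x)\ge\rho\,\mathrm{FB}-\delta\,\mathbb E[c]$.*

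Fix such $\lambda,G,H$. Set $\alpha=\lambda/(1+\lambda)$, so that $\gamma=1/\lambda$. Condition (2) will take the place of independence. Iterating it gives

$$\mathbb E[e^{sG}h]=\mathbb E[e^{sH}h]=e^{-s}\,\mathbb E[h].\tag{3}$$

**Step Two: Evaluate Two Kinds of Allocation Rule.** Let $k(z)=\beta z^{-\alpha}(1-z)^{-\alpha}$. Write $z^{-\alpha G}$ for $e^{sG}$ at $s=-\alpha\log z$, and similarly for $H$.

**Lemma 2.** *For any $h$, the function $x=\int_0^1k(z)\,z^{-\alpha G}(1-z)^{-\alpha H}h\,dz$ satisfies $\Lambda(x)=\mathbb E[(v-c)h]$.*

Taking $h=\rho\,\mathbf 1[v>c]$ would give $\Lambda(x)=\rho\,\mathrm{FB}$. But $k$ integrates to more than one, so this $x$ need not be a probability.

For the second kind of rule, start the two chains at $(i,j)$ and run them independently. Let $\sigma$ and $\tau$ be their exit times, and define the *quantiles* $Q=e^{-\sigma}$ and $R=e^{-\tau}$.

**Lemma 3.** *The quantile $R$ is uniform and independent of $i$. There are bounded functions $\varphi,\psi$ on $(0,1)$ such that, for every bounded measurable $X$, the function $x=\mathbb E[X(Q,R)\mid i,j]$ satisfies*

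$$\beta\Lambda(x)=\int_0^1\!\!\int_0^1X(q,r)\big[\varphi(q)-\psi(r)\big]\,dq\,dr.$$

*Moreover, $\int_0^b\psi\ge0$ for all $b$, and*

$$\beta\,\mathbb E[v]=\int_0^1\varphi(q)(1-q^\gamma)\,dq,\qquad\beta\,\mathbb E[c]=\int_0^1\psi(r)(1-r^\gamma)\,dr.$$

**Step Three: Cut Back the First Rule.** I replace the constant $\rho$ by a weight $w:(0,1]\to[0,\rho]$ that depends on the seller's quantile. Extend $w$ by zero outside $(0,1]$, and define

$$Kw(q,r)=\int_{q^m}^1k(z)\,w\big(r(1-z)^{-\alpha}\big)\,dz.$$

Let $W(j)=\mathbb E[w(R)\mid j]$, and let $x_1$ be the function in Lemma 2 for $h=W\mathbf 1[v>c]$. By the Markov property,

$$z^{-\alpha G}1=\mathbb P[Q<z^\alpha\mid i],\qquad(1-z)^{-\alpha H}W=\mathbb E\big[w\big(R(1-z)^{-\alpha}\big)\mid j\big].$$

Since $0\le h\le W$, it follows that

$$0\le x_1\le\mathbb E[Kw(Q,R)\mid i,j].\tag{4}$$

Let $d=\int_0^1(\rho-w)$ be the size of the cutback. Because $R$ is uniform and independent of $i$, I have $\mathbb E[(\rho-W)(v-c)_+]\le\mathbb E[(\rho-W)v]=d\,\mathbb E[v]$. Hence

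$$\Lambda(x_1)\ge\rho\,\mathrm{FB}-d\,\mathbb E[v].\tag{5}$$

The next lemma is the heart of the proof. It involves only $\alpha$, and not the type space.

**Lemma 4.** *For every $\alpha$, there is a weight $w$ such that $C=1-Kw$ is nonnegative, is nondecreasing in each argument, and satisfies, for all $a,b\in[0,1]$,*

$$\Theta(a,b):=\int_0^a\!\!\int_0^bC(q,r)\,dr\,dq+\delta\int_b^1(1-r^\gamma)\,dr-d\int_0^a(1-q^\gamma)\,dq\ \ge\ 0.$$

The weight equals $\rho$ for as long as this is feasible. Below a cutoff $r_1$, it falls at exactly the rate that keeps $Kw(0,r)=1$. For $b\ge r_1$, the probability freed by the cutback cancels its cost, and $\Theta\ge0$ reduces to the definition of $\rho^*$. For $b<r_1$, there is enough slack for a direct estimate.

**Step Four: Use the Remaining Probability.** Let $\psi^\circ$ be the derivative of the greatest convex minorant of $b\mapsto\int_0^b\psi$. It is nondecreasing. It is also nonnegative, since zero is a convex minorant that agrees at $b=0$. Set

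$$X(q,r)=C(q,r)\,\mathbf 1[\varphi(q)>\psi^\circ(r)],\qquad x_2=\mathbb E[X(Q,R)\mid i,j].$$

By (4), $x_1+x_2$ takes values in $[0,1]$.

Let $u(r)=\delta(1-r^\gamma)-\int_0^1X(q,r)\,dq$. On each interval where the minorant is strict, $\psi^\circ$ is constant, so $u$ is nonincreasing. The primitive of $\psi-\psi^\circ$ is nonnegative on such an interval and vanishes at its ends. Elsewhere $\psi=\psi^\circ$ almost everywhere. Integration by parts thus gives $\int u\psi\ge\int u\psi^\circ$. By Lemma 3,

$$
\beta\big(\Lambda(x_2)+\delta\,\mathbb E[c]-d\,\mathbb E[v]\big)\ \ge\ \iint C\,(\varphi-\psi^\circ)_++\delta\int\psi^\circ(r)(1-r^\gamma)\,dr-d\int\varphi(q)_+(1-q^\gamma)\,dq.
$$

For $z\ge0$, let $T_z=\{q:\varphi(q)>z\}$, and let $b_z$ be the length of the initial interval $\{r:\psi^\circ(r)\le z\}$. The right side is the integral over $z\ge0$ of

$$\int_{T_z}\left[\int_0^{b_z}C(q,r)\,dr-d(1-q^\gamma)\right]dq+\delta\int_{b_z}^1(1-r^\gamma)\,dr.$$

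The bracket is nondecreasing in $q$. So this expression is at least $\Theta(|T_z|,b_z)$, which is nonnegative by Lemma 4. Therefore $\Lambda(x_2)\ge d\,\mathbb E[v]-\delta\,\mathbb E[c]$.

Adding (5) proves the Claim with $x=x_1+x_2$. Letting $\kappa\to0$ in Lemma 1 proves the guarantee.

### 3.2. Tightness

The matching upper bound is due to Liu, Qin and Wang (2026). I include a short proof for finite type spaces.

**Lemma 5.** *In (1), round $v$ down and $c$ up to multiples of $1/n$. The resulting prior has $\mathrm{SB}\le(ab+2/n)/\beta$.*

As $n\to\infty$, the seller's mean value converges to $M_\alpha(b)$ and $\mathrm{FB}$ converges to $\Phi_\alpha(a,b)$. Hence no constant above $\rho^*$ is valid, which completes the proof of the theorem.

## 4. Additional Discussion and Results

Finiteness is used only to obtain the multipliers in Lemma 1. For general priors, the guarantee holds with an arbitrarily small relaxation of incentives. Define a mechanism's *regret* as the sum, over the two traders, of the expected interim gain from the best report, including $\varnothing$.

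**Proposition.** *Let the type spaces be compact metric spaces, let $v,c\ge0$ be continuous, and let $P$ be any Borel prior. For every $\zeta>0$, some mechanism has no expected deficit, regret at most $\zeta$, and welfare under truthful reporting at least $\rho^*\mathbb E[\max\{v,c\}]-\zeta$.*

I do not know whether regret can always be made exactly zero on infinite type spaces.

Lastly, the form of the budget constraint deserves comment. Any expected surplus can be rebated as a lump sum, so the theorem holds with $\mathbb E[p_B]=\mathbb E[p_S]$. An uninformed, risk-neutral intermediary could therefore run the mechanism and break even. With independent types, payments can further be rearranged to balance at every profile. That rearrangement is not generally available under correlation, and the theorem makes no claim about it.

## 5. Detailed Proofs

**Proof of Lemma 1.** Maximize $\mathbb E[(v-c)x]+\kappa\,\mathbb E[p_B-p_S]$ over feasible mechanisms. This linear program is feasible. The participation constraints give $\mathbb E[p_B-p_S]\le\mathrm{FB}$, so its value is at most $\mathrm{SB}+\kappa\,\mathrm{FB}$.

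Take optimal dual multipliers. Write the multiplier on the budget constraint as $\lambda-\kappa\ge0$, and those on the buyer's constraints as $\lambda g(i,i')$. This defines $G$, and the seller's multipliers define $H$ in the same way. The Lagrangian is

$$\Lambda(x)+\lambda\,\mathbb E[(1+G)p_B]-\lambda\,\mathbb E[(1+H)p_S].\tag{6}$$

By strong duality, its supremum over $0\le x\le1$ and unrestricted payments is the value of the program. Finiteness of the supremum forces (2). The bound on $\Lambda(x)$ follows. ∎

**Proof of Lemma 2.** Since $H$ commutes with $G$ and with multiplication by $v$, (3) gives

$$\mathbb E[v(1-\lambda G)x]=\mathbb E\left[v(1-\lambda G)\int_0^1\beta z^{-\alpha}\,z^{-\alpha G}h\,dz\right].$$

Substituting $z=e^{-ms}$, the integral equals $\gamma\int_0^\infty e^{-\gamma s}e^{sG}h\,ds=(1-\lambda G)^{-1}h$. So the expression is $\mathbb E[vh]$. Since $k(z)=k(1-z)$, the same calculation gives $\mathbb E[c(1-\lambda H)x]=\mathbb E[ch]$. ∎

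**Proof of Lemma 3.** The conditional densities of the exit times are $D_s=-Ge^{sG}1$, a function of $i$, and $\tilde D_t=-He^{tH}1$, a function of $j$. For any function $h$ of $i$ alone, (2) and (3) give

$$\mathbb E[h\tilde D_t]=-\mathbb E[He^{tH}h]=e^{-t}\,\mathbb E[h].\tag{7}$$

So $\tau$ is standard exponential and independent of $i$, which proves the first statement. Symmetrically, $Q$ is uniform and independent of $j$.

Define the smooth, bounded function $\bar v(q)=\mathbb E[v\mid Q=q]$ by $\mathbb E[vD_s]=e^{-s}\bar v(e^{-s})$. Let $\varphi(q)=\bar v(q)+\alpha q\bar v'(q)$. Since $GD_s=\partial_sD_s$ and $1+\lambda=1/\beta$,

$$\mathbb E[v(1-\lambda G)D_s]=e^{-s}\varphi(e^{-s})/\beta.\tag{8}$$

If $L$ bounds the total jump rate, then $(G+L)D_s$ is nonnegative with mean $(L-1)e^{-s}$. Hence $\mathbb E|GD_s|\le2Le^{-s}$, and $\varphi$ is bounded. Define $\bar c(r)=\mathbb E[c\mid R=r]$ and $\psi(r)=\bar c(r)+\alpha r\bar c'(r)$ analogously.

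Now $x=\iint X(e^{-s},e^{-t})D_s\tilde D_t\,ds\,dt$. Apply (7) with $h=v(1-\lambda G)D_s$, then apply (8). Doing the same for the seller gives the formula for $\Lambda(x)$.

Finally, integration by parts gives

$$\int_0^1\varphi(q)(1-q^\gamma)\,dq=\beta\int_0^1\bar v=\beta\,\mathbb E[v],\qquad\int_0^b\psi=\alpha b\,\bar c(b)+\beta\int_0^b\bar c\ \ge0.$$

The formula for $\mathbb E[c]$ is symmetric. ∎

**Proof of Lemma 4.** Let $f(q)=\int_0^{q^m}k$ and $J=f(1)$. Since $k(z)\ge\beta z^{-\alpha}$, I have $f(q)\ge q^\gamma$. Let $\mathbf 1$ denote the indicator of $(0,1]$. The symmetry of $k$ and Fubini's theorem give, for any bounded $w$ supported on $(0,1]$,

$$
K\mathbf 1=\big(J-f(q)-f(r)\big)_+,\qquad
\int_0^1Kw(q,r)\,dr=(1-q^\gamma)\int_0^1w,\qquad
\int_0^a\!\!\int_0^bK\mathbf 1=\beta\,\Phi_\alpha(a,b).\tag{9}
$$

If $\rho J\le1$, take $w=\rho\mathbf 1$. Then $d=0$ and all conclusions are immediate. So assume $\varepsilon:=J-1/\rho>0$, and define $r_1\in(0,1)$ by $f(r_1)=\varepsilon$.

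*The weight.* Let $\eta_1=r_1^{-m}$, and define the integrable function

$$\nu(y)=\rho\,\frac{\sin\pi\alpha}{\pi}\cdot\frac{(\eta_1-1)^\beta}{y^\beta(y-\eta_1)^\beta(y-1)},\qquad y>\eta_1.$$

Set $w(r)=\rho$ on $[r_1,1]$, and $w(r)=\rho-\int_{\eta_1}^{r^{-m}}\nu$ on $(0,r_1)$. Then $w$ is bounded and nondecreasing on $(0,1]$. I claim that

$$Kw(0,r)=1\quad\text{for }r\le r_1.\tag{10}$$

At $r_1$, this reads $\rho(J-\varepsilon)=1$. For smaller $r$, write $w=\rho\mathbf 1-\int\nu(y)\mathbf 1_{(0,y^{-\alpha}]}\,dy$ and $\eta=r^{-m}$. For $y\le\eta$, the substitution $z=y/t$ gives

$$K\mathbf 1_{(0,y^{-\alpha}]}(0,r)=\int_{y/\eta}^1k=\int_y^\eta\beta t^{2\alpha-2}\,y^\beta(t-y)^{-\alpha}\,dt,$$

while the left side is zero for $y>\eta$. Therefore

$$Kw(0,r)-Kw(0,r_1)=\int_{\eta_1}^\eta\beta t^{2\alpha-2}\left[\rho(t-1)^{-\alpha}-\int_{\eta_1}^t\nu(y)y^\beta(t-y)^{-\alpha}\,dy\right]dt.$$

The bracket vanishes by the standard Beta integral

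$$\int_{\eta_1}^t\frac{dy}{(y-\eta_1)^\beta(t-y)^\alpha(y-1)}=\frac{\pi}{\sin\pi\alpha}\,(\eta_1-1)^{-\beta}(t-1)^{-\alpha}.$$

This proves (10). Letting $r\to0$ there gives $Jw(0+)=1$. Thus $1/J\le w\le\rho$ on $(0,1]$.

*The shape of $C$.* If $q^m+r^m>1$, then $C=1$. Otherwise, (9) and (10) give

$$
C(q,r)=\begin{cases}\rho\big(f(q)+f(r)-\varepsilon\big),&r\ge r_1,\\[1mm]
\displaystyle\int_0^{q^m}k(z)\,w\big(r(1-z)^{-\alpha}\big)\,dz,&r\le r_1.\end{cases}
$$

In the second line, $w$ is evaluated only on $(0,1]$, where it is nondecreasing. Since $C\le1$ throughout, $C$ is nondecreasing in each argument. These formulas also give

$$C(q,r)\ge f(q)/J,\qquad C(q,r_1)\le\rho f(q).\tag{11}$$

Using (9) at $q=0$,

$$d=\rho\int_0^{r_1}\big(\varepsilon-f(r)\big)\,dr\le\rho\int_0^\infty(\varepsilon-r^\gamma)_+\,dr=\rho\beta\varepsilon^{1/\beta}.\tag{12}$$

*The case $b\ge r_1$.* Write $C=1-\rho K\mathbf 1+K(\rho\mathbf 1-w)$. The last term vanishes for $r\ge r_1$. By (9), its integral over $r\in(0,b)$ is therefore $d(1-q^\gamma)$. Hence

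$$\Theta(a,b)=ab-\rho\beta\,\Phi_\alpha(a,b)+\delta\beta\,M_\alpha(b),$$

which is nonnegative by the definition of $\rho^*$.

*The case $b<r_1$.* The derivative $\partial_b\Theta=\int_0^aC(q,b)\,dq-\delta(1-b^\gamma)$ is nondecreasing in $b$. If it is nonpositive at $r_1$, then $\Theta(a,b)\ge\Theta(a,r_1)\ge0$. Suppose instead that it is positive there, and let $F=\int_0^af$. By (11) and $r_1^\gamma\le\varepsilon$,

$$\rho F>\delta(1-\varepsilon).\tag{13}$$

I now use the elementary estimates of Lemma 6 below. Define

$$\bar J=\min\{2,\,1+7\alpha/6\},\qquad\bar\varepsilon=\bar J-9/8,\qquad\theta=8\beta\,\bar\varepsilon^{\,1/\beta},\qquad\underline\ell=\frac{9(1-\bar\varepsilon)}{8\bar J},$$

and, for $\ell,A\in[0,1]$,

$$N_\alpha(\ell)=1-(1-\ell)^{1/\beta},\qquad V_\alpha(A)=\frac{A^\alpha-\alpha A}{\beta}=\int_0^1\min\{1,(A/z)^\alpha\}\,dz.$$

Parts (a) and (b) of Lemma 6 give $\delta>1/9$ and $0<\varepsilon\le\bar\varepsilon$. In particular, $\alpha>3/28$. Then (12) gives $d\le\theta/9$, and (13) gives $9F/\bar J>\underline\ell$.

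Let $\ell=\min\{1,9F/\bar J\}$ and $A=a^m$. By (11),

$$\Theta(a,b)\ \ge\ \frac19\int_0^1\min\{\ell,1-r^\gamma\}\,dr-\frac\theta9\,(a-\alpha a^m)=\frac\beta9\big[N_\alpha(\ell)-\theta V_\alpha(A)\big].$$

If $\ell=1$, this is nonnegative because $\theta<1$ by Lemma 6(c). If $\ell<1$, then $\ell>\underline\ell$, and $F\ge\int_0^aq^\gamma dq=\alpha A$ gives $A\le\bar J\ell/(9\alpha)$. Lemma 6(d) finishes the proof. ∎

**Proof of Lemma 5.** Let $\hat v,\hat c$ be the rounded values. Fix a feasible mechanism, with expected utilities $U_B,U_S$. Let $\xi(z)$ be the interim trade probability of a buyer whose unrounded value is $z$.

By independence, the adjacent downward constraints and participation give the buyer interim utility at least $\int_{a^m}^v\xi(z)\,dz-1/n$. On $(a^m,1)$, the density of $v$ is $\alpha\,\mathbb P[v>z]/z$. Taking expectations yields $\alpha U_B\ge\mathbb E[vx\mathbf 1[v<1]]-1/n$, so

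$$\mathbb E[\hat vx]-\alpha U_B\le\mathbb E\big[x\mathbf 1[v=1]\big]+1/n.$$

The seller's payoff is that of a buyer with value $1-\hat c$ who pays $x-p_S$. The same argument gives

$$\mathbb E[(1-\hat c)x]-\alpha U_S\le\mathbb E\big[x\mathbf 1[c=0]\big]+1/n.$$

The budget constraint implies $U_B+U_S\le\mathbb E[(\hat v-\hat c)x]$. Adding the two displays,

$$\beta\,\mathbb E[(\hat v-\hat c)x]\le\mathbb E\big[x\,(\mathbf 1[v=1]+\mathbf 1[c=0]-1)\big]+2/n\le ab+2/n.\qquad∎$$

**Proof of the Proposition.** Fix $0<\kappa<1<L$, and write $\Pi=\mathbb E[p_B-p_S]$. Consider a zero-sum game in which the designer chooses a continuous mechanism. The opponent chooses $\lambda\in[\kappa,L]$ and a randomized reporting strategy for each trader. The designer receives $\mathbb E[(v-c)x]+\lambda\Pi$, less $L$ times the sum of the expected gains from the two unilateral deviations.

Identify each strategy with the joint law of type and report. The opponent's choices then form a convex, weakly compact set. The payoff is affine in each player's choice. It is continuous in the opponent's, because the type marginals are fixed and interim payoffs are bounded, measurable in the type, and continuous in the report. So the minimax theorem of Fan (1953) applies.

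Given the opponent's choice, let $G$ generate the chain that jumps at rate $L/\lambda$ according to the buyer's strategy, and define $H$ likewise. The payoff is then (6). Its supremum is infinite unless (2) holds for continuous $h$. In that case (2), being an identity between finite signed measures, holds for all bounded measurable $h$.

Steps Two through Four use only (2), bounded values and bounded jump rates. The Claim therefore applies. (A chain that never exits is assigned quantile zero, where $X$ is set to zero.) Since $\Lambda$ is integration against a finite signed measure, its supremum over continuous $x$ with values in $[0,1]$ equals its supremum over measurable ones.

Hence some mechanism satisfies

$$\mathbb E[(v-c)x]+\kappa\Pi_+-L\Pi_--L\cdot\text{regret}\ \ge\ \rho\,\mathrm{FB}-\delta\,\mathbb E[c]-\kappa.$$

Walking away is one of the deviations, so $\Pi_+\le\mathrm{FB}+\text{regret}$. It follows that welfare is within $\kappa(1+\mathrm{FB})$ of the guarantee, and that

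$$(L-1)(\Pi_-+\text{regret})\le2\,\mathrm{FB}+\mathbb E[c]+1.$$

Charging the buyer the lump sum $\Pi_-$ removes the deficit and raises regret by at most $\Pi_-$. Taking $\kappa$ small and $L$ large completes the proof. ∎

## 6. Supplement

The notation here is that of the proof of Lemma 4.

**Lemma 6.**

*(a) $\rho^*<8/9$.*

*(b) $J\le\bar J$ for every $\alpha$.*

*(c) On $(3/28,1)$, $\theta<0.85$. Moreover, $\theta$ is increasing on $(3/28,0.48]$.*

*(d) If $\alpha>3/28$, $\underline\ell\le\ell<1$ and $0\le A\le\min\{1,\bar J\ell/(9\alpha)\}$, then $N_\alpha(\ell)\ge\theta V_\alpha(A)$.*

**Proof.** The Beta integral and the duplication formula give

$$J=\frac{2\,\Gamma(1+\beta)^2}{\Gamma(1+2\beta)}=\frac{2\sqrt\pi\;\Gamma(1+\beta)}{4^\beta\,\Gamma(1/2+\beta)}.\tag{14}$$

(a) Take $\alpha=1/3$, $a=0.3$ and $b=0.65$. Then $M_\alpha(b)=0.1623125$ and $ab/\beta=0.2925$. Splitting the integral at $a^m$ and $1-b^m$,

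$$\Phi_\alpha(a,b)=\frac b\beta\big[1-(1-a^m)^\beta\big]+\frac a\beta\big[1-(1-b^m)^\beta\big]+\frac{ab}\beta\big[J-f(a)-f(b)\big].$$

The first two terms exceed $0.01762$ and $0.08670$. By (14), $J>1.36892$. Expanding $(1-z)^{-\alpha}$ in its binomial series gives $f(a)<0.09033$ and $f(b)<0.44009$. So $\Phi_\alpha(a,b)>0.3495$, and the ratio defining $\rho^*$ is below $0.8887<8/9$.

(b) Log-convexity of $\Gamma$ gives $J\le2$. The trigamma function is decreasing, so the last expression in (14) is log-concave in $\alpha$. Taking tangents to $\log J$ at $\alpha=0$, $1/2$ and $2/3$,

$$J\le e^\alpha,\qquad J\le\tfrac\pi2\,e^{(4\log2-2)(\alpha-1/2)},\qquad J\le1.7667\,e^{(2\pi/\sqrt3-3)(\alpha-2/3)}.$$

Use these on $[0,0.3]$, $[0.3,0.6]$ and $[0.6,6/7]$, respectively. Each bound is convex, so it suffices to compare it with $1+7\alpha/6$ at the endpoints. The endpoint values are at most $(1,\,1.3499)$, $(1.346,\,1.697)$ and $(1.695,\,1.992)$. The values of the line are $(1,\,1.35)$, $(1.35,\,1.7)$ and $(1.7,\,2)$.

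(c) For $\alpha<6/7$,

$$(\log\theta)'=\frac{\chi}{\beta^2\bar\varepsilon},\qquad\chi=\beta\left(\tfrac76-\bar\varepsilon\right)+\bar\varepsilon\log\bar\varepsilon.$$

For $\alpha\le0.48$, I have $\chi\ge0.52\,(7/6-0.435)-1/e>0$. On $[0.48,0.5]$, the same kind of estimate gives $\chi\ge-0.014$, and hence $(\log\theta)'\ge-0.13$.

The function $\chi$ is convex in $\alpha$, and it is negative at $1/2$ and $6/7$. So $\theta$ decreases on $[1/2,6/7]$. Beyond $6/7$, $\theta=8\beta(7/8)^{1/\beta}$ also decreases. Since $\theta(1/2)=121/144$, it follows that $\theta\le(121/144)\,e^{0.0026}<0.85$.

(d) If $\alpha\le1/4$, then $\theta\le6^{-1/3}<0.56$, while $N_\alpha(\ell)\ge\ell\ge\underline\ell>0.72$. Since $V_\alpha\le1$, this case is settled.

The rows of the table cover the remaining $\alpha$. In the row for $[\alpha_1,\alpha_2]$, the number $\theta_0$ bounds $\theta$ from above by (c). The number $\ell_0$ bounds $\underline\ell$ from below, since $\underline\ell$ is nonincreasing in $\alpha$. Let

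$$V_0=V_{\alpha_1}\!\left(\frac{\bar J(\alpha_1)\,\ell_0}{9\alpha_1}\right).$$

| $[\alpha_1,\alpha_2]$ | $\theta_0$ | $\ell_0$ | $V_0\le$ | $\theta_0V_0\le$ | $N_{\alpha_1}(\ell_0)\ge$ | $\ell_0^{\alpha_1}\ge$ |
|---|---|---|---|---|---|---|
| $[1/4,\,1/3]$ | .73 | .590 | .905 | .661 | .695 | .876 |
| $[1/3,\,3/8]$ | .78 | .530 | .817 | .638 | .677 | .809 |
| $[3/8,\,3/7]$ | .83 | .468 | .755 | .627 | .635 | .752 |
| $[3/7,\,1/2]$ | .85 | .384 | .663 | .564 | .571 | .663 |
| $[1/2,\,3/5]$ | .85 | .280 | .530 | .451 | .481 | .529 |
| $[3/5,\,3/4]$ | .85 | .150 | .330 | .281 | .333 | .320 |
| $[3/4,\,1)$ | .85 | .070 | .150 | .128 | .251 | .136 |

In every row, $\theta_0V_0\le\min\{N_{\alpha_1}(\ell_0),\ell_0^{\alpha_1}\}$.

The integral formula for $V_\alpha(A)$ shows that it increases in $A$ and decreases in $\alpha$, and that $V_\alpha(A)/A^\alpha$ decreases in $A$. Also, $\bar J/\alpha$ decreases in $\alpha$. Hence

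$$\theta V_\alpha(A)\le\theta_0V_0\,(\ell/\ell_0)^{\alpha_1}.$$

Next, $N_\alpha(\ell)$ increases in $\alpha$. Its elasticity decreases in $\ell$, because

$$\frac{N_\alpha(\ell)}{\ell N_\alpha'(\ell)}=\int_0^1\left(\frac{1-t\ell}{1-\ell}\right)^{\alpha/\beta}dt$$

increases in $\ell$. So $N_{\alpha_1}(\ell)/\ell^{\alpha_1}$ attains its minimum over $[\ell_0,1]$ at an endpoint. Therefore

$$N_\alpha(\ell)\ \ge\ \min\{N_{\alpha_1}(\ell_0),\ell_0^{\alpha_1}\}\,(\ell/\ell_0)^{\alpha_1}\ \ge\ \theta V_\alpha(A).\qquad∎$$

## References

Bei, X., B. Li, W. Wu, and S. Zhou (2026): "Second-Best Gains from Trade in Matching Markets," arXiv:2609.18724.

Bergemann, D., Y. Cai, K. Wang, J. Wu, and R. Xu (2026): "Second-Best Trade Is Half Efficient in Multidimensional Markets," arXiv:2611.14489.

Brooks, B., and S. Du: "Dual Reductions and the First-Order Approach for Informationally Robust Mechanism Design," working paper.

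Crémer, J., and R. McLean (1988): "Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions," *Econometrica*, 56, 1247–1257.

Dobzinski, S., and A. Shaulker (2024): "Bilateral Trade with Correlated Values," *Proceedings of STOC*; arXiv:2308.09964.

Fan, K. (1953): "Minimax Theorems," *Proceedings of the National Academy of Sciences*, 39, 42–47.

Kosenok, G., and S. Severinov (2008): "Individually Rational, Budget-Balanced Mechanisms and Allocation of Surplus," *Journal of Economic Theory*, 140, 126–161.

Liu, Z., Y. Qin, Z. Ren, and Z. Wang (2026): "Second-Best Bilateral Trade is 1/2 Efficient," arXiv:2606.03849.

Liu, Z., Y. Qin, and Z. Wang (2026): "Sharp Second-Best Welfare in Bilateral and Matching Markets," arXiv:2609.37366.

McAfee, R. P., and P. Reny (1992): "Correlated Information and Mechanism Design," *Econometrica*, 60, 395–421.

Myerson, R. (1997): "Dual Reduction and Elementary Games," *Games and Economic Behavior*, 21, 183–202.

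Myerson, R., and M. Satterthwaite (1983): "Efficient Mechanisms for Bilateral Trading," *Journal of Economic Theory*, 29, 265–281.
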